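# Integral manifolds of the Kovalevskaya gyrostat with two fields and gyroscopic forces: the number of tori and Ryabov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Sokolov–Tsiganov gyrostat we find the admissible region of the momentum map and a formula for the number of Liouville tori. We prove Ryabov's conjecture for the Kovalevskaya–Yehia gyrostat, extend it to singular levels and to two fields, and find the exact strength of the gyroscopic forces beyond which it fails.

**Keywords:** gyrostat, Kovalevskaya conditions, double field, gyroscopic forces, spectral curve, phase topology.

## 1. Introduction

Yehia [2] extended Kovalevskaya's integral to the gyrostat in 1986. Reyman and Semenov-Tian-Shansky then found a Lax representation for the gyrostat in two constant fields (see [3]), and Sokolov and Tsiganov [4] added gyroscopic forces. The resulting system has three degrees of freedom and, in general, no cyclic coordinate.

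The one-field case without gyroscopic forces is the Kovalevskaya–Yehia gyrostat. Its topological atlas [1] describes the admissible region and shows, chamber by chamber, that a regular integral manifold consists of one, two or four tori. The Conclusion of [1] proposes the passage to two fields and to gyroscopic forces. Section 4.2 of [1] records an unproved conjecture of P. E. Ryabov, reportedly used in the computations of [10]: every regular torus meets the set $\{\omega_2=\alpha_2=0\}$.

Critical subsystems of the Sokolov–Tsiganov system were found in [5–7]. The descriptions of its phase topology known to me that go beyond [1] assume zero gyrostatic momentum. The paper [8] treats two fields, [9] treats one field with gyroscopic forces, and [5] announces diagrams when both are present.

Here the second field, the gyroscopic forces and the gyrostatic momentum are allowed together.

- Theorem 1 decides whether a generic level is nonempty, shows that it then has $2^{r/2+o}$ components, and labels them. The integers $r$ and $o$ are read from the real roots of a quartic and a cubic. This determines the admissible region and the number of tori at every regular value.
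- Theorem 2 shows that every component of every level, singular or not, meets the fixed set of a reversing involution, provided $\varepsilon^2a\le1$. Here $\varepsilon$ measures the gyroscopic forces and $a$ is the intensity of the stronger field. For unequal fields the bound is sharp. Ryabov's conjecture is a special case.
- Theorem 3 gives the count for one field. It includes a closed formula for the numbers found in [1].

Counting tori through real spectral data goes back, for the Kovalevskaya top, to Audin and Silhol [11]. The form of the Lax matrix below is related to the Poisson maps of [12]. The gluing in (3.2) is modelled on Hitchin's treatment of odd orthogonal groups [13], and the reduction in Lemma 2 is classical [14]. Bifurcation atoms and Fomenko invariants of the general system are not computed here.

## 2. Analytical results

### 2.1. Equations and integrals

Let $a>0$ and $a\ge b\ge0$. The phase space is
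$$\mathcal P=\{(M,\alpha,\beta)\in\mathbb R^9:\ |\alpha|=a,\ |\beta|=b,\ \alpha\cdot\beta=0\}.$$
The nonzero brackets are $\{M_i,M_j\}=\epsilon_{ijk}M_k$, $\{M_i,\alpha_j\}=\epsilon_{ijk}\alpha_k$ and $\{M_i,\beta_j\}=\epsilon_{ijk}\beta_k$. The Hamiltonian is
$$H=M_1^2+M_2^2+2M_3^2+2\lambda M_3-2(\alpha_1+\beta_2)+2\varepsilon(M_2\alpha_3-M_3\alpha_2+M_3\beta_1-M_1\beta_3).$$
It is a proper function. Orthogonality of the fields is no restriction [5]. For $b>0$ we have $\mathcal P\cong T^*SO(3)$. For $b=0$ we have $\mathcal P=\mathbb R^3\times S^2$, with Casimir function $M\cdot\alpha$.

### 2.2. The Lax representation

Put $\kappa=\varepsilon^2$, $A=s-\kappa a^2$, $B=s-\kappa b^2$ and
$$X_1=se_1-\alpha+\varepsilon M\times\alpha,\qquad X_2=se_2-\beta+\varepsilon M\times\beta,\qquad \mu=\kappa M\cdot(\alpha\times\beta)-s(M_3+\lambda).$$
With $\widehat Mx=M\times x$, define
$$\Omega=\begin{pmatrix}\widehat M&X_1&X_2\\-X_1^T&0&-\mu\\-X_2^T&\mu&0\end{pmatrix},\qquad \Gamma=\operatorname{diag}(1,1,1,A,B),\qquad Z=\Gamma^{-1}\Omega .\tag{2.1}$$
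The vector of Pfaffians
$$v=(X_1\times X_2-\mu M,\ -M\cdot X_2,\ M\cdot X_1)\tag{2.2}$$
satisfies $\Omega v=0$. Expansion in principal minors gives
$$\det(\Omega-\zeta\Gamma)=-\zeta(AB\zeta^4+T\zeta^2+P),\tag{2.3}$$
$$T=AB|M|^2+B|X_1|^2+A|X_2|^2+\mu^2,\qquad P=v^T\Gamma v.\tag{2.4}$$

**Lemma 1.** *Let $\varepsilon b\ne0$. Consider a matrix (2.1) with $X_i=se_i-Y_i$ and $\mu=n-s(M_3+\lambda)$, where $M,Y_1,Y_2,n$ are arbitrary constants. It comes from a point of $\mathcal P$ if and only if $\varepsilon\Omega(0)-\Gamma(0)$ has corank two. The point is unique.*

*Proof.* The kernel is isotropic for $\Gamma(0)$, so it meets $\mathbb R^3\oplus0$ trivially. If it is two-dimensional, it equals $\{(-\varepsilon Fw,w):w\in\mathbb R^2\}$ for a unique matrix $F=(\alpha,\beta)$, and $F^TF=\operatorname{diag}(a^2,b^2)$. Such vectors satisfy the first three kernel equations exactly when $(Y_1,Y_2)=F-\varepsilon\widehat MF$. The last two equations then reduce to $n=\kappa M\cdot(\alpha\times\beta)$. ∎

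Thus $Z(0)$ is semisimple, with eigenvalue $0$ and double eigenvalues $\pm1/\varepsilon$. This fixes $T(0)$ and $P(0)$. The $s$-derivative of (2.3) vanishes at $(0,1/\varepsilon)$, which relates $T'(0)$ to $P'(0)$. The two leading coefficients of each polynomial are read from (2.4). We obtain
$$\begin{aligned}P&=s^4+Hs^3+Ks^2+Gs+a^2b^2,\\ T&=2s^3+\bigl(H+\lambda^2-\kappa(a^2+b^2)\bigr)s^2+(a^2+b^2-\kappa G)s-2\kappa a^2b^2.\end{aligned}\tag{2.5}$$
The first line defines $K$ and $G$. By continuity, (2.5) also holds for $\varepsilon b=0$. It follows that
$$Q=\frac{T^2-4ABP}{s^2}=4\lambda^2s^3+\dots\tag{2.6}$$
is a polynomial.

Up to notation, $\Omega-\zeta\Gamma$ is the pencil of [4] after a triangular change of basis that diagonalizes the coefficient of $\zeta$. With $s=-z^2$, (2.3) gives the curve written out in [5]. We use the following result of these papers: *$H,K,G$ are in involution and are independent almost everywhere.* The momentum map is $J=(H,K,G)$. For $b=0$, (2.4) gives $G=(M\cdot\alpha)^2$.

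### 2.3. The spectral curve

From here through Theorem 1 assume that $a>b>0$ and $\lambda\varepsilon\neq0$. Fix a value $c=(h,k,g)$ and substitute it in (2.5).

**Definition 1.** The value $c$ is *generic* if the four complex roots of $P$, the three complex roots of $Q$ and the numbers $0,\kappa a^2,\kappa b^2$ are all distinct.

The constant $k$ enters only through the terms $ks^2$ in $P$ and $-4kAB$ in $Q$, and a common root of $P$ and $Q$ is a root of $T$. So if $T(\kappa a^2)T(\kappa b^2)\ne0$, all but finitely many $k$ give generic values. The nongeneric values therefore form a proper algebraic subset. By independence, the points with generic regular values are dense in $\mathcal P$.

For generic $c$ consider the elliptic curve $E$ and the function $\eta$ on it:
$$E:\ y^2=Q(s),\qquad \eta=\frac{sy-T}{2AB},\qquad AB\eta^2+T\eta+P=0.$$
The zeros of $\eta$ are simple. They are the points $p_e$ where $s=e$ is a root of $P$ and $y=T/s$. The finite poles are also simple. They are the points $p_a,p_b$ where $s=\kappa a^2,\kappa b^2$ and $y=-T/s$. At infinity $\eta\sim-s$. These six finite points are the *branch points* of the smooth double cover $C\to E$ defined by $\zeta^2=\eta$. We use the same symbols for their preimages.

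The real affine part of $E$ has an unbounded component with two ends $\infty_\pm$, where $y\to\pm\infty$. If $Q$ has three real roots $q_1<q_2<q_3$, it also has an oval over $[q_1,q_2]$. Removing the real branch points leaves open *arcs* and possibly the uncut oval. Call each of them *positive* or *negative* according to the sign of $\eta$. Assign signs to the ends of the arcs:
$$\vartheta(p_e)=-\operatorname{sgn}e,\qquad \vartheta(p_a)=-1,\qquad \vartheta(p_b)=1,\qquad \vartheta(\infty_\pm)=\pm1.$$

**Definition 2.** A generic value satisfies the *sign condition* if the two ends of every negative arc have equal signs $\vartheta$.

Whenever $P$ and the cubic $Q$ have simple roots, let $r$ be the number of real roots of $P$. Put $o=1$ if $Q$ has three real roots and $P$ has no root in $[q_1,q_2]$. Otherwise put $o=0$.

## 3. Algebraic description of the integral manifolds

Fix a generic $c$. The polynomials (2.5) are the same for the gyrostatic momenta $\pm\lambda$. Let $\mathcal X^\pm$ be the two corresponding levels $J^{-1}(c)$, and put $\mathcal X=\mathcal X^+\sqcup\mathcal X^-$. Write $O=\mathbb R[s]$.

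### 3.1. Normal form

**Definition 3.** A *marked lattice* is a free $O$-module $\Lambda$ of rank five, with an $O$-valued symmetric form $\Gamma$ and an $O$-valued skew form $\Omega$, subject to the following conditions.

1. The form $\Gamma$ is positive definite for large $s>0$, and (2.3) holds up to a nonzero constant factor.
2. The form $\varepsilon\Omega(0)-\Gamma(0)$ has corank two.
3. A vector $v\in\Lambda$ is marked, with $\Omega v=0$ and $\Gamma(v,v)=P$.
4. Vectors $e_4\in\Lambda/A\Lambda$ and $e_5\in\Lambda/B\Lambda$ are marked. The residues of $\Gamma^{-1}$ at $\kappa a^2$ and $\kappa b^2$ are $e_4\otimes e_4$ and $e_5\otimes e_5$.

Each point of $\mathcal X$ defines a marked lattice by (2.1) and (2.2), with $e_4,e_5$ the last two basis vectors.

**Lemma 2.** *Every marked lattice has exactly one basis in which it is defined in this way by a point of $\mathcal X$.*

We call this basis *normal*.

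*Proof.* Choose a basis $f_i$ minimizing the sum of the degrees $d_i=\deg\Gamma_{ii}$. By the Cauchy–Schwarz inequality, the matrix $(s^{-(d_i+d_j)/2}\Gamma_{ij})$ has a limit as $s\to+\infty$. The entries of the limit with $d_i+d_j$ odd vanish.

Suppose the limit is singular. Then it has a null vector $(c_i)$ supported on indices with $d_i$ of one parity. Let $d$ be the largest $d_i$ in this support. The vector $\sum c_is^{(d-d_i)/2}f_i$ has degree less than $d$ and can replace a basis vector of degree $d$, contradicting minimality. Hence $\sum d_i=\deg\det\Gamma=2$.

The degrees are thus $(0,0,0,0,2)$ or $(0,0,0,1,1)$, and the vectors of degree zero split off orthogonally. In the first case $\Gamma\cong\operatorname{diag}(1,1,1,1,AB)$. The residue of $\Gamma^{-1}$ at $\kappa b^2$ is then negative, contradicting condition 4. In the second case $\Gamma\cong I_3\oplus(sI_2-S)$ with $S$ constant and symmetric. Diagonalizing $S$ gives the matrix $\Gamma$ of (2.1). Since $a\ne b$, the last two basis vectors are determined up to sign, and the marks fix the signs.

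Formula (2.4) is valid for any skew matrix. Its four terms in $T$ are nonnegative for large $s$, and $\deg T=3$. So $M$ is constant, $X_i=sE_i-Y_i$, and $\deg\mu\le1$. The leading coefficients of $T$ and $P$ give
$$|E_1|^2+|E_2|^2=2,\qquad |E_1\times E_2|=1.$$
Therefore $E_1,E_2$ are orthonormal, and we must take them as $e_1,e_2$. The marked vector $v$ equals (2.2) up to sign. Exactly one choice of the sign of $e_3$ makes them equal.

Write $\mu=n-s(M_3+\lambda')$. Comparing the coefficient of $s^2$ in $T$ with that of $s^3$ in $P$ gives $\lambda'^2=\lambda^2$. Lemma 1 completes the proof. ∎

### 3.2. Spectral data

Let $\mathbb R(E)\subset\mathbb R(C)$ be the real function fields, and let $O_C$ be the integral closure of $O$ in $\mathbb R(C)$. A bar denotes the involution $\zeta\mapsto-\zeta$, and $\operatorname{Tr}$ is the trace from $\mathbb R(C)$ to $\mathbb R(s)$. Let $\mathfrak r\subset O_C$ be the ideal of the six branch points. The different of $O_C$ over $O$ is $y\mathfrak r$.

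**Definition 4.** A *spectral pair* $(\mathfrak b,\psi)$ consists of a fractional ideal $\mathfrak b$ of $O_C$ prime to $\mathfrak r$ and a function $\psi\in\mathbb R(E)$ such that:

(i) $\psi O_C=y\,\mathfrak r^2\,\mathfrak b\bar{\mathfrak b}$;

(ii) $\psi/P=-2$ at each $p_e$, $\psi/A=2$ at $p_a$, and $\psi/B=2$ at $p_b$;

(iii) $\psi>0$ near both ends $\infty_\pm$.

The pairs $(\mathfrak b,\psi)$ and $(w\mathfrak b,w\bar w\psi)$ are *equivalent* if $w\in\mathbb R(C)$ equals $1$ at all branch points.

Given a point of $\mathcal X$, take a nonzero $\xi\in\mathbb R(C)^5$ with $Z\xi=\zeta\xi$. At $p_e$ its direction is $\ker\Omega(e)$, and at $p_a,p_b$ it is $\ker\Gamma$. The kernel of $\Omega(e)$ is spanned by $v(e)$, because $v(e)=0$ would make $e$ a double root of $P$. By weak approximation we may normalize $\xi$ so that
$$\xi(p_e)=v(e),\qquad \xi(p_a)=e_4,\qquad \xi(p_b)=e_5.$$
Put $\mathfrak b=\sum_i O\xi_i$ and $\psi=\xi^T\Gamma\bar\xi$.

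**Proposition 1.** *This construction is a bijection from $\mathcal X$ to the set of equivalence classes of spectral pairs.*

*Proof.* **Step 1: $\mathfrak b$ is an $O_C$-module.** We work locally over $O$. At a prime not dividing $AB$, the ring $O_C$ is generated by $y$ and $\zeta$. At a prime dividing $AB$, it is generated by $y$ and $\zeta^{-1}$.

Away from $AB$ the matrix $Z$ is integral, so $\mathfrak b$ is stable under $\zeta$. Away from $sAB$ it is then stable under $y=(2AB\eta+T)/s$.

At $s=0$ the matrix $(\kappa Z^3-Z)/s$ is integral and $\zeta$ is a unit. So $\mathfrak b$ is stable under $(\kappa\eta-1)/s$. Since $2AB/\kappa+T$ is divisible by $s$, it is stable under $y$.

At a prime dividing $AB$, the polynomial $P$ is a unit. In an element $u\cdot\xi$ of $\mathfrak b$ we may change $u$ by a multiple of $\Gamma v$, so assume $u\cdot v=0$. As $\Omega$ has rank four modulo the prime, $u=\Omega u'$ with $u'$ integral. Then $\zeta^{-1}u\cdot\xi=-(\Gamma u')\cdot\xi\in\mathfrak b$. Stability under $y=-(2P/\eta+T)/s$ follows.

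**Step 2: the pair is spectral.** Eigenvectors of $Z$ are $\Gamma$-orthogonal unless their eigenvalues add up to zero. Hence
$$\Gamma^{-1}=\frac{vv^T}{P}+\operatorname{Tr}\frac{\xi\bar\xi^{\,T}}{\psi}.\tag{3.1}$$
The covector $\Gamma v$ is primitive. Indeed, a prime dividing it would divide $P$, hence not $AB$, hence $v$. So the lattice $\Lambda_0=v^\perp\subset O^5$ has determinant $ABP$, up to a constant.

The map $u\mapsto u\cdot\xi$ identifies the dual of $\Lambda_0$ with $\mathfrak b$. By (3.1), the form on $\mathfrak b$ is $\operatorname{Tr}(x\bar x'/\psi)$. Thus $\Lambda_0$ is identified with $\psi(y\mathfrak r\bar{\mathfrak b})^{-1}\subset\mathfrak b$.

The ideal $\psi(y\mathfrak r\mathfrak b\bar{\mathfrak b})^{-1}$ is therefore integral and invariant under the bar, and its norm $ABP$ is square-free. A split or inert prime factor would contribute a square to the norm. So this ideal is $\mathfrak r$, which proves (i).

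By (i), the only finite poles of $\xi\bar\xi^{\,T}/\psi$ are the zeros of $y$ and the branch points. Comparing residues in (3.1) now gives (ii). For large real $s$ the vector $\bar\xi$ is the complex conjugate of $\xi$, which gives (iii).

**Step 3: the pair determines the point.** The map $u\mapsto(u\cdot v,u\cdot\xi)$ embeds the module of covectors in
$$\Lambda^*=\{(f,x)\in O\oplus\mathfrak b:\ f(e)=x(p_e)\text{ for all roots }e\text{ of }P\}.\tag{3.2}$$
It carries $\Gamma^{-1}$ to the form
$$\langle(f,x),(f',x')\rangle=\frac{ff'}P+\operatorname{Tr}\frac{x\bar x'}\psi.\tag{3.3}$$
The determinant of $O\oplus\mathfrak b$ is $(ABP^2)^{-1}$, and $\Lambda^*$ has index $P$ in it. So $\Lambda^*$ has determinant $(AB)^{-1}$, and the embedding is onto.

In this model $Z^T(f,x)=(0,\zeta x)$. The marks $v,e_4,e_5$ are the functionals $f$, $x(p_a)$, $x(p_b)$. Hence the class of the pair determines the marked lattice and, by Lemma 2, the point.

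**Step 4: every pair occurs.** Given a spectral pair, define $\Lambda^*$, $Z$ and the marks as in Step 3. Let $\Lambda$ be the dual of $\Lambda^*$ under (3.3). Let $\Gamma$ be the restriction of (3.3) to $\Lambda$, and put $\Omega=\Gamma Z$. This form is skew because $\bar\zeta=-\zeta$.

At a root of $P$ the poles of the two terms of (3.3) cancel on $\Lambda^*$, by (ii). The determinant count shows that $\Lambda=\Lambda^*$ away from $AB$, and this module is stable under $Z$ there. At a prime dividing $AB$ we have $\Lambda=O\oplus\mathfrak r\mathfrak b$ and $\zeta\mathfrak r\mathfrak b\subset\mathfrak b$. Thus $\Gamma$ and $\Omega$ are $O$-valued on $\Lambda$.

The determinant of $\Gamma$ is $AB$ up to a constant, so (2.3) follows from the minimal polynomial of $\zeta$. Definiteness follows from (iii), and the residue conditions follow from (ii). The marked vector is $v=(P,0)$, with square $P$. Finally, $C$ is unramified over $s=0$, and two of its four points there have $\zeta=1/\varepsilon$. This gives the corank condition.

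Lemma 2 now yields a point of $\mathcal X$. Its normalized eigenvector is the functional $(f,x)\mapsto x$, so its pair is the given one. ∎

## 4. Topological analysis

### 4.1. Existence of motions

We use two theorems of Witt [15] on real curves.

**(W1)** Every locally constant distribution of signs on the complement of a finite subset of $E(\mathbb R)$ agrees, outside a finite set, with the sign of a function in $\mathbb R(E)$.

**(W2)** A nonzero $f\in\mathbb R(E)$ is a norm from $\mathbb R(E)(\sqrt\eta)$ if $f>0$ at all but finitely many real points where $\eta<0$.

**Proposition 2.** *A spectral pair exists if and only if the sign condition holds. In that case the sign of $\psi/y$ on a negative oval can be prescribed arbitrarily.*

*Proof.* The inert primes are the real points with $\eta<0$. So, for $\psi$ satisfying (ii), an ideal satisfying (i) exists exactly when $\psi/y$ does not change sign on any negative arc or oval. By (ii),
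$$\frac\psi y\sim2s\eta\ \text{ at }p_e,\qquad \frac\psi y\sim\frac{2s}{B\eta}\ \text{ at }p_a,\qquad \frac\psi y\sim\frac{2s}{A\eta}\ \text{ at }p_b.\tag{4.1}$$
Together with (iii), this says that $\psi/y$ has sign $\vartheta$ near each end of a negative arc. This proves necessity.

Conversely, use (W1) to choose $\psi$ so that $\psi/y$ has sign $\vartheta$ on each negative arc and the prescribed sign on a negative oval. Require also that it change sign at every real branch point. Multiplying by suitable factors $(s-e)(s-e^*)$, where $e,e^*$ are conjugate nonreal roots of $P$, makes its order odd at the nonreal branch points as well. By weak approximation, multiplication by a square then achieves (ii). ∎

### 4.2. Labels of the components

For a positive arc or oval $\gamma$, let $\gamma^\pm\subset C(\mathbb R)$ be its lifts with $\pm\zeta>0$.

**Definition 5.** The *label* of a positive arc or oval $\gamma$ is $(-1)^m$, where $m$ is the degree of the part of the divisor of $\mathfrak b$ lying on $\gamma^+$. The *label* of a negative oval is the sign of $\psi/y$ on it.

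The last label is a Krein signature. Labels do not change under equivalence of pairs.

Suppose that $\mathcal X\neq\varnothing$. For $s>\kappa b^2$ the form $\Gamma$ has at most one negative square. So the eigenvalues of $Z$ are real or imaginary, and $Q\ge0$ there. Consequently $p_a$ and $p_b$ lie on the unbounded component, and $o$ is the number of uncut ovals. Each of the $r+2$ real branch points ends exactly one positive arc, and the arcs reaching infinity are negative. There are thus $r/2+1+o$ labels.

**Proposition 3.** *Let $\mathcal X\ne\varnothing$. Every collection of labels occurs. Two points lie in the same connected component of $\mathcal X$ if and only if their labels agree.*

*Proof.* **All collections occur.** If $\mathfrak p$ is a point of $\gamma^+$, replacing $\mathfrak b$ by $\mathfrak b\mathfrak p\bar{\mathfrak p}^{-1}$ changes only the label of $\gamma$. The label of a negative oval is free by Proposition 2.

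**Labels are locally constant.** The matrix $\xi\bar\xi^{\,T}/\psi$ equals $\operatorname{adj}(\Omega-\zeta\Gamma)$ divided by a function on $C$ that depends only on $c$. By (i), its order at any given point of $C$ is the same for all points of $\mathcal X$. After multiplication by a fixed power of a local parameter, it is therefore a nonzero matrix of rank one, jointly continuous on $\mathcal X\times C$. So its image, the eigenline, is jointly continuous.

Transport a nonzero vector of this line along the closure of $\gamma^+$, starting from the marked vector at one end. It arrives at a multiple of the marked vector at the other end, and the sign of the multiple is the label. For a positive oval, the label records orientability of the eigenline bundle. For a negative oval, it records the sign of the Hermitian form $\Gamma$ on the eigenline at a fixed point with $y>0$. All these signs are locally constant on $\mathcal X$.

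**Points with equal labels can be joined.** Let $(\mathfrak b,\psi)$ and $(\mathfrak b',\psi')$ have equal labels. Then $\psi'/\psi$ is positive almost everywhere on the negative arcs and oval. By (W2), $\psi'/\psi=w\bar w$, and $w=\pm1$ at each branch point by (ii).

A function $u/\bar u$ takes the value $(-1)^{\operatorname{ord}u}$ at a branch point. Multiplying $w$ by a suitable function of this kind, we arrange that $w=1$ at all of them. So we may assume $\psi'=\psi$. Then
$$\mathfrak b'=\mathfrak b\,\mathfrak d\,\bar{\mathfrak d}^{-1},$$
where $\mathfrak d$ is an effective real divisor avoiding infinity and the branch points. Equality of labels means that $\mathfrak d$ has even degree on each $\gamma^+\cup\gamma^-$.

Group the real points of $\mathfrak d$ over each $\gamma$ into pairs. If two paired points lie on opposite lifts, move one to the image of the other under the bar. If they lie on the same lift, move them together.

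Every remaining part of $\mathfrak d$ now has the form $p+p^*$, with $*$ denoting complex conjugation and $p$ possibly real. Move $p$ through $C(\mathbb C)$, avoiding infinity and the branch points, to a point over a negative arc. There $p^*=\bar p$. We obtain a path $\mathfrak d_\tau$ from $\mathfrak d$ to a divisor invariant under the bar. The spectral pairs $(\mathfrak b\mathfrak d_\tau\bar{\mathfrak d}_\tau^{-1},\psi)$ join the two given pairs.

It remains to check that the corresponding path in $\mathcal X$ is continuous. The ambient space and the form (3.3) do not depend on $\tau$. Let $V_\tau$ consist of those $u\in\Lambda^*_\tau$ for which $\langle u,u\rangle$ is bounded as $s\to+\infty$. By definiteness, this is a bound on pole orders at infinity. So $V_\tau$ is cut out of a continuous bundle of Riemann–Roch spaces of large degree by continuously varying linear conditions.

By Lemma 2, $V_\tau$ is the real span of the dual normal basis. It has constant dimension five, and hence has a basis depending continuously on $\tau$. This is an $O$-basis of $\Lambda_\tau^*$, in which the forms and marks vary continuously. The transition matrix to the dual normal basis is independent of $s$. It stays in a compact subset of $GL_5(\mathbb R)$, as one sees by comparing the Gram matrices at one large $s$. A limit of normal bases is normal, so uniqueness makes the transition matrix continuous in $\tau$. ∎

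### 4.3. The number of tori

**Theorem 1.** *Let $a>b>0$ and $\lambda\varepsilon\neq0$.*

1. *For generic $c$, the level $J^{-1}(c)$ is nonempty if and only if the sign condition holds. The admissible region $J(\mathcal P)$ is the closure of the set of such values.*
2. *A nonempty generic level has exactly*
$$N=2^{\,r/2+o}\tag{4.2}$$
*connected components. They correspond bijectively to the choices of all labels except that of the positive arc ending at $p_b$.*

*Proof.* Reversing the basis vectors $e_2$ and $e_5$ gives a homeomorphism between $\mathcal X^+$ and $\mathcal X^-$. On marked lattices it only reverses the mark $e_5$. It therefore multiplies $\xi$ by a function equal to $-1$ at $p_b$ and to $1$ at the other branch points. This changes the label of the positive arc ending at $p_b$, and no other label.

So of two collections differing only in that label, exactly one belongs to $\mathcal X^+$. The statements about generic levels now follow from Propositions 1–3. The description of $J(\mathcal P)$ follows because $J$ is proper and points with generic values are dense. ∎

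**Corollary 1.** *Let $a\ge b>0$, with $\lambda,\varepsilon$ arbitrary. Every nonempty regular level consists of $1$, $2$, $4$ or $8$ tori. If $\lambda\ne0$ and $P,Q$ have simple roots, their number is (4.2).*

*Proof.* By properness, the number of tori in a regular level is unchanged by small changes of the value and the parameters. So it is given by Theorem 1 at any sufficiently close generic data.

If the roots are simple, $r$ is unchanged too. So is $o$: by (2.6), real roots of $P$ lie in $\{Q\ge0\}$, and thus cannot enter or leave $[q_1,q_2]$. ∎

## 5. Symmetric points of the integral manifolds

Put $\sigma=\operatorname{diag}(1,-1,1)$ and $U=(I+\varepsilon\widehat M)^{-1}(I-\varepsilon\widehat M)$. Define
$$R(M,\alpha,\beta)=(\sigma M,\ \sigma U\alpha,\ -\sigma U\beta).$$
The matrix $U$ is a rotation about $M$ through an angle depending on $|M|$. Applying it to $\alpha,\beta$ is the time-one map of a Hamiltonian depending only on $|M|^2$. The remaining linear map reverses the brackets. Hence $R$ is anti-Poisson.

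Substitution in (2.1) and (2.2) gives
$$\Omega\circ R=-\rho\Omega\rho,\qquad v\circ R=\rho v,\qquad \rho=\operatorname{diag}(1,-1,1,-1,1).\tag{5.1}$$
So $R$ is an involution preserving $J$. Call its fixed points *symmetric*. For $\varepsilon=0$ they are given by $M_2=\alpha_2=\beta_1=\beta_3=0$.

On a regular $n$-torus preserved by $R$, the involution reverses all the commuting flows. In angle coordinates it is $\varphi\mapsto\varphi_0-\varphi$. Such a torus has exactly $2^n$ symmetric points.

**Proposition 4.** *Under the assumptions of Theorem 1, consider a nonempty generic level. If some positive arc has exactly one end of the form $p_e$ with $e>0$, then $R$ preserves no component of the level. Otherwise it preserves every component.*

*Proof.* By (5.1), the normalized eigenvector of the image point is $w\rho\bar\xi$. Here $w(p_a)=-1$, and $w=1$ at the other branch points. The new pair is $(w\bar{\mathfrak b},w\bar w\psi)$.

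Let a positive arc have ends $p,p'$. By (i), passing from $\mathfrak b$ to $\bar{\mathfrak b}$ reverses its label once for each sign change of $\psi/y$ on the arc. By (4.1), the total factor is $\vartheta(p)\vartheta(p')$. Multiplication by $w$ contributes $w(p)w(p')$. Among the real branch points, $\vartheta w=-1$ exactly at the $p_e$ with $e>0$.

On a positive oval, the numbers of sign changes are even. On a negative oval, $w\bar w\ge0$. So the label of an oval is unchanged. Now apply Proposition 3. ∎

**Theorem 2.** *Let $a>0$, $a\ge b\ge0$, and let $\lambda$ be arbitrary.*

1. *If $\varepsilon^2a\le1$, every connected component of every level of $J$ contains a symmetric point. Each regular torus contains exactly eight such points if $b>0$, and exactly four if $b=0$.*
2. *If $\varepsilon^2a>1$ and $a>b$, there is a nonempty open set of admissible values whose levels contain no symmetric point.*

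*Proof.* **1.** Write $v=(v',v_4,v_5)$ and put
$$f=v_4\alpha+v_5\beta,\qquad d=v_4e_1+v_5e_2,\qquad u=v'+\varepsilon f.$$
The first three equations of $\Omega v=0$ read $M\times u+sd-f=0$. So $u\cdot f=s\,u\cdot d$, and
$$P=|u-\varepsilon f|^2+s|d|^2-\kappa|f|^2=|u-\varepsilon sd|^2+s(1-\kappa s)|d|^2.\tag{5.2}$$
Hence $P(s)\ge0$ when $s\ge0$ and $\kappa s\le1$. By (2.4), $P(s)\ge0$ also when $s\ge\kappa a^2$. If $\kappa a\le1$, these ranges cover the positive half-line.

For generic values the roots of $P$ are simple, so none is positive. By Proposition 4, when $a>b>0$ and $\lambda\varepsilon\ne0$, every torus of a generic regular level is preserved by $R$. It therefore contains a symmetric point.

Now take any parameters with $\kappa a\le1$ and any point $x$. Approximate them by parameters with
$$a_n>b_n>0,\qquad \lambda_n\varepsilon_n\ne0,\qquad \varepsilon_n^2a_n\le1,$$
and by points $x_n$ with generic regular values. The tori through the $x_n$ lie in a bounded part of $\mathbb R^9$. A subsequence converges in the Hausdorff metric to a connected compact set. This set lies in the level of $x$, contains $x$, and contains a symmetric point, because $R$ depends continuously on the parameters.

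Thus every component contains a symmetric point and is preserved by $R$. The counts follow from the observation preceding Proposition 4.

**2.** Choose $s_0$ with $\max(a,\kappa b^2)<s_0<\kappa a^2$. Consider the point
$$\alpha=\Bigl(\frac{a^2}{s_0},0,\alpha_3\Bigr),\qquad \beta=be_2,\qquad M=-\frac{\lambda}{\alpha_3}\,\alpha-\frac{s_0\alpha_3}{\varepsilon a^2}\,e_2,$$
where $\alpha_3>0$ is determined by $|\alpha|=a$. At this point
$$X_1(s_0)=0,\qquad \mu(s_0)=0,\qquad M\cdot X_2(s_0)=M_2(s_0-b)\ne0.$$
Therefore $P(s_0)=A(s_0)M_2^2(s_0-b)^2<0$. By independence of the integrals, $P(s_0)<0$ on a nonempty open set of admissible values.

Since $B(s_0)>0$, (2.4) shows that $v_4(s_0)\ne0$ everywhere on such a level. But $R$ reverses the sign of $v_4(s_0)$ by (5.1). So the level has no symmetric point. ∎

**Remark.** For $\lambda=0$, the threshold $\varepsilon^2a=1$ is also where the equilibria with $M_2\ne0$ listed in [5] first appear.

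## 6. One field and the Kovalevskaya–Yehia case

Let $b=0$. The levels of $J$ have the same connected components as the levels of $(M\cdot\alpha,H,K)$. Regularity now refers to the latter map.

**Theorem 3.** *Let $b=0$ and $\lambda\ne0$, with $\varepsilon$ arbitrary. Suppose that the cubics $P/s$ and $Q$ have simple roots on a nonempty regular level. If $P/s$ has $r_0$ real roots, the level consists of $2^{(r_0-1)/2+o}$ tori.*

*Proof.* We have $Q\ge0$ for $s>0$, as in §4.2, and $Q(0)=(a^2+\kappa g)^2>0$. So the real roots of $Q$ are negative. As in Corollary 1, $r_0$ and $o$ are stable under small perturbations. We may therefore assume that $M\cdot\alpha\ne0$.

Pass to $T^*SO(3)$ by writing $\beta=bn$, where $n$ is a unit vector orthogonal to $\alpha$. At $b=0$ the level of $J$ is regular. It is a circle bundle over the given level and over the level with opposite $M\cdot\alpha$. These two levels are exchanged by reversing the signs of $M_1,M_2,\alpha_3$. If the given level has $N$ tori, the lifted level thus has $2N$.

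The quartic $P$ has simple roots, and $r_0+1$ of them are real. Perturbing to the setting of Theorem 1 gives $2N=2^{(r_0+1)/2+o}$. ∎

Chambers VI and VII of [1] carry four tori. The same perturbation shows that the bound eight in Corollary 1 is attained with $b\varepsilon\lambda\ne0$.

To compare with [1], put $\varepsilon=0$. Denote the unit vertical, gyrostatic momentum and integral constants of that paper by $\gamma,\lambda_0,\ell,h_0,k_0$. The substitution
$$M=(2\omega_1,2\omega_2,\omega_3+\lambda_0),\qquad \alpha=2\gamma,\qquad \lambda=-2\lambda_0,\qquad s=-2x$$
gives $P=16x\,p(x)$ and $Q=16\,q(x)$, where
$$p=x\Bigl[\bigl(x-h_0+\tfrac12\lambda_0^2\bigr)^2+1-k_0\Bigr]-2\ell^2,\qquad q=\bigl(2x^2-(2h_0+\lambda_0^2)x+1\bigr)^2-4xp.$$
Theorem 3 then reads as follows. Start with one torus, and double the number if $p$ has three real roots. Double it also if $q$ has three real roots and $p$ has no root in the closed interval between the two largest.

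The symmetric points are now exactly those with $\omega_2=\alpha_2=0$. Theorem 2 gives the following.

**Corollary 2 (Ryabov's conjecture).** *Every regular torus of the Kovalevskaya–Yehia gyrostat meets $\{\omega_2=\alpha_2=0\}$, and it does so in exactly four points. Every connected component of a singular level meets this set as well.*

Solving the three integral equations on this set thus produces initial points on all the tori of a level. This is the property whose proof is noted in [1] as missing from [10].

## 7. Conclusion

The admissible region and the number of Liouville tori are now determined for the Kovalevskaya gyrostat with a second field and gyroscopic forces, without first constructing its bifurcation diagrams. Ryabov's conjecture holds on all levels. For unequal fields it persists exactly in the range $\varepsilon^2a\le1$.

A full analogue of the atlas [1] would also require the bifurcation atoms and loop molecules. One route to them is to extend Proposition 1 to the cases where $P$ or $Q$ has a multiple root.
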